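\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.35in,8.3in}]{geometry}

\newcommand{\real}{{\mathbb{R}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\se}{\mathfrak{se}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\tr}{trace}

\title[Rolling manifolds]{An elementary approach to the rolling manifolds problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Godoy Molina, Grong, Markina and Silva Leite on rolling without slipping or twisting. The rank $n$ rolling distribution and the comparison of intrinsic with extrinsic rolling are read off from the product rule. We prove that $S^n$, $n\geq2$, rolls over $\real^n$ to any configuration in at most $n+3$ straight moves, by writing a rotation as a product of reflections. For $\SE(3)$ rolling over $\se(3)$, we show that the orbits are the 12-dimensional fibers of an explicit submersion. Neither the Chow--Rashevski{\u\i} theorem nor the Orbit Theorem is used, and no Christoffel symbol, curvature tensor or holonomy group is computed.
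\end{abstract}

\maketitle

\section{Introduction}

A manifold rolling on another one without slipping or twisting is a basic model of a nonholonomic system. For submanifolds of Euclidean space the motion was defined by Nomizu~\cite{Nom} and Sharpe~\cite{Sharpe}, and for abstract surfaces it was studied in~\cite{BH,AS}. Godoy Molina, Grong, Markina and Silva Leite~\cite{GGMS} treated abstract manifolds of any dimension $n$. Their main result has four parts.
\begin{itemize}
\item An extrinsic rolling amounts to an intrinsic rolling and an initial isometry of normal spaces, and the intrinsic rollings along given curves are parametrized by a group $\SO(k)$ (Theorems~\ref{th:ext} and~\ref{th:same} below).
\item The rollings are the horizontal curves of a distribution of rank $n$, on a manifold of dimension $\frac{n(n+3)}2$ in the intrinsic case (Theorem~\ref{th:dist}).
\item The rolling of $S^n$ over $\real^n$ is controllable (Theorem~\ref{th:sphere}).
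\item For $\SE(3)$ rolling over $\se(3)$, the 27-dimensional configuration space is foliated by orbits of dimension 12 (Theorem~\ref{th:se3}).
\end{itemize}
We prove all four, for absolutely continuous rollings and without completeness assumptions.

The heaviest calculations of~\cite{GGMS} belong to the last two parts. There the connection is written in an explicit frame, brackets are computed, and the Chow--Rashevski{\u\i} theorem or the Orbit Theorem is applied. The sphere had been treated earlier by Zimmerman~\cite{Zimm}, in the setting of invariant control systems on Lie groups. Later, Grong~\cite{Grong} expressed the brackets through curvature, and Chitour and Kokkonen~\cite{CK1,CK2} proved that a complete manifold rolling over $\real^n$ is controllable exactly when its holonomy group is $\SO(n)$. That criterion decides controllability in both examples, but it rests on the theory of affine holonomy. Closest in spirit to our argument are the constructive proof of Kleinsteuber, H\"uper and Silva Leite~\cite{KHS}, which imitates twists and slips by admissible motions, and the work on the ordinary ball, for which Hammersley~\cite{Ham} showed that three straight moves suffice.

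Our proof for the sphere consists of two remarks in Euclidean geometry. First, a product of two reflections is a product of two straight moves, because one may insert the reflection in the table twice between the factors. Second, every vector is a sum of two vectors whose lengths are multiples of $2\pi$. The second remark is known for the ordinary ball~\cite{Demo}; we have not compared the details of our construction with~\cite{KHS}, and there may be further overlap. The case of $\SE(3)$ then needs no separate analysis. Its metric is that of a product $\SO(3)\times\real^3$, the flat factor supplies 15 first integrals, and on each level set a three-dimensional sphere is rolling. This also identifies the orbits globally. For the first two parts we claim only economy, not a new idea: the description of the no twist condition by parallel transport is common to~\cite{AS,GGMS,CK1,Grong}.

The paper is arranged as follows. Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:int} compares intrinsic and extrinsic rollings, and Section~\ref{sec:dist} constructs the distributions. Sections~\ref{sec:sphere} and~\ref{sec:se3} are devoted to the two examples.

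\section{Definitions of rolling}\label{sec:def}

Let $M$ and $\hM$ be connected oriented Riemannian manifolds of dimension $n$. Curves, and vector fields along them, are absolutely continuous on an interval $[0,\tau]$. Equations containing a time derivative are required to hold almost everywhere.

\subsection{Abstract manifolds}
The configuration space $Q$ is the set of orientation preserving linear isometries $q:T_xM\to T_{\hx}\hM$, where $x\in M$ and $\hx\in\hM$. Positive orthonormal frames on open sets $U\subset M$ and $\widehat U\subset\hM$ represent $q$ by a matrix $A$, and so give local trivializations
\begin{equation}\label{eq:triv}
q\mapsto(x,\hx,A)\in U\times\widehat U\times\SO(n).
\end{equation}
Thus $Q$ is a smooth fiber bundle over $M\times\hM$, of dimension $2n+\frac{n(n-1)}2=\frac{n(n+3)}2$.

\begin{definition}\label{def:int}
A curve $q(t)$ in $Q$, lying over $(x(t),\hx(t))$, is an intrinsic rolling if it satisfies
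\begin{itemize}
\item[(I)] no slip: $\dot{\hx}=q\dot x$;
\item[(II)] no twist: a tangent field $Z$ along $x$ is parallel if and only if $qZ$ is parallel along $\hx$.
\end{itemize}
\end{definition}

The \emph{orbit} of a configuration is the set of endpoints of the rollings starting from it. The system is \emph{controllable} if $Q$ is a single orbit.

\subsection{Imbedded manifolds}
Suppose that $M$ and $\hM$ are isometrically imbedded in $\real^{n+\nu}$. We write $\top$ and $\bot$ for tangential and normal components. The Levi-Civita and normal covariant derivatives are $\frac{D}{dt}Z=(\dot Z)^\top$ and $\frac{D^\bot}{dt}\Psi=(\dot\Psi)^\bot$. The following is \cite[Definition 1]{GGMS} in matrix notation.

\begin{definition}\label{def:ext}
A curve $(x,g)$ in $M\times\Isom^+(\real^{n+\nu})$, with $g(t)z=G(t)z+b(t)$, is an extrinsic rolling if it satisfies
\begin{itemize}
\item[(i)] contact: $\hx:=gx$ lies in $\hM$, and $G$ maps $T_xM$ onto $T_{\hx}\hM$ preserving orientation;
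\item[(ii)] no slip: $\dot Gx+\dot b=0$;
\item[(iii)] no twist: $\dot GG^{-1}$ maps $T_{\hx}\hM$ into $T_{\hx}\hM^\bot$, and $T_{\hx}\hM^\bot$ into $T_{\hx}\hM$.
\end{itemize}
\end{definition}

Orient the normal spaces so that a positive tangent basis followed by a positive normal basis is positive in $\real^{n+\nu}$. Let $P$ be the bundle of orientation preserving linear isometries $p:T_xM^\bot\to T_{\hx}\hM^\bot$, and let $Q\oplus P$ be the fiber product over $M\times\hM$. The formulas
\[
G=q\oplus p,\qquad b=\hx-Gx
\]
identify $Q\oplus P$ with the manifold of pairs $(x,g)$ satisfying (i). We therefore regard extrinsic rollings as curves in $Q\oplus P$.

\section{Intrinsic and extrinsic rolling}\label{sec:int}

\subsection{Parallel isometries}
The tangent and normal bundles can be handled at once. Let $V\to M$ and $\widehat V\to\hM$ be oriented Euclidean vector bundles of equal rank, with metric connections. In a local orthonormal frame, the covariant derivative along $x(t)$ is $\frac{d}{dt}+\omega(\dot x)$, where $\omega$ is a skew-symmetric matrix of one-forms. Parallel transport $\Pi_t:V_{x(0)}\to V_{x(t)}$ exists, since it solves a linear equation with integrable coefficients, and it preserves inner products and orientation. Hats denote the same objects for $\widehat V$.

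Let $a(t):V_{x(t)}\to\widehat V_{\hx(t)}$ be a curve of orientation preserving isometries, with local matrix $A(t)$. The product rule gives, in the local frames,
\begin{equation}\label{eq:leib}
\frac{D}{dt}(aZ)-a\frac{D}{dt}Z=\Big(\dot A-A\,\omega(\dot x)+\widehat\omega(\dot{\hx})A\Big)Z.
\end{equation}

\begin{lemma}\label{lem:par}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] A field $Z$ is parallel if and only if $aZ$ is parallel.
\item[(b)] $a(t)=\widehat\Pi_t\,a(0)\,\Pi_t^{-1}$ for all $t$.
\item[(c)] $\frac{D}{dt}(aZ)=a\frac{D}{dt}Z$ for every field $Z$.
\item[(d)] $\dot A=A\,\omega(\dot x)-\widehat\omega(\dot{\hx})A$ in local frames.
\end{itemize}
\end{lemma}

\begin{proof}
The parallel fields along $x$ are the fields $\Pi_tv$, so (b) restates (a). If (a) holds, then~\eqref{eq:leib} applied to a parallel frame gives (d). By~\eqref{eq:leib} again (d) implies (c), and (c) clearly implies (a).
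\end{proof}

We call such a curve $a$ \emph{parallel}. Condition (II) says that $q$ is parallel.

\subsection{Extending an intrinsic rolling}

\begin{theorem}\label{th:ext}
A curve $(q,p)$ in $Q\oplus P$ is an extrinsic rolling if and only if $q$ is an intrinsic rolling and $p$ is parallel. Consequently, for any imbeddings, an intrinsic rolling has exactly one extrinsic extension for each initial value $p(0)$. The group $\SO(T_{x(0)}M^\bot)\cong\SO(\nu)$ acts simply transitively on these extensions, by right multiplication of $p(0)$.
\end{theorem}

\begin{proof}
Let $Z$ be a tangent field and $\Psi$ a normal field along $x$. Differentiate $\hx=Gx+b$, $qZ=GZ$ and $p\Psi=G\Psi$. Since $G$ respects tangential and normal components, we obtain
\begin{gather*}
\dot Gx+\dot b=\dot{\hx}-q\dot x,\\
(\dot GZ)^\top=\frac{D}{dt}(qZ)-q\frac{D}{dt}Z,\qquad
(\dot G\Psi)^\bot=\frac{D^\bot}{dt}(p\Psi)-p\frac{D^\bot}{dt}\Psi.
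\end{gather*}
Hence (ii) is (I), and (iii) says that $q$ and $p$ are parallel. The remaining assertions follow from Lemma~\ref{lem:par}(b).
\end{proof}

\subsection{Rollings along a fixed pair of curves}
The parallel tangent fields along $\hx(t)$ form an $n$-dimensional Euclidean space $\mathcal P$. Let $W\subset\mathcal P$ consist of those orthogonal to $\dot{\hx}$ almost everywhere, and put $k=\dim W$. We view $\SO(W)\cong\SO(k)$ as the subgroup of $\SO(\mathcal P)$ fixing $W^\bot$ pointwise. Evaluation at time $t$ lets $\SO(\mathcal P)$ act on $T_{\hx(t)}\hM$.

\begin{theorem}\label{th:same}
If $q_0$ is an intrinsic rolling over $(x,\hx)$, then the intrinsic rollings over $(x,\hx)$ are exactly the curves $cq_0$ with $c\in\SO(W)$. In particular, $q_0$ is the only one if and only if $k\leq1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:par}(b), the curves over $(x,\hx)$ satisfying (II) are the curves $q=cq_0$ with $c\in\SO(\mathcal P)$. For $Z\in\mathcal P$ we have
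\[
\langle Z,\,q\dot x-\dot{\hx}\rangle=\langle c^{-1}Z-Z,\,\dot{\hx}\rangle.
\]
So (I) holds if and only if $c^{-1}-1$ has image in $W$. This means that its transpose $c-1$ vanishes on $W^\bot$.
\end{proof}

\begin{remark}
In~\cite{GGMS} orthogonality is required at every $t_0$ where $\dot{\hx}$ exists. This gives the same $W$. Indeed, if $\zeta(t)$ is the covector dual to $Z\in W$, then in a chart centered at $\hx(t_0)$ we have $\zeta(t)\hx(t)=\int_{t_0}^t\dot\zeta\,\hx\,ds=o(t-t_0)$, and so $\zeta(t_0)\dot{\hx}(t_0)=0$.
\end{remark}

\section{The rolling distributions}\label{sec:dist}

Let $\omega,\widehat\omega$ now be the connection matrices of the tangent bundles, and $\omega^\bot,\widehat\omega^\bot$ those of the normal bundles. Let $B$ be the local matrix of $p$.

\begin{theorem}\label{th:dist}
The intrinsic rollings are the horizontal curves of a smooth distribution $D$ of rank $n$ on $Q$, given in the trivialization~\eqref{eq:triv} by
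\begin{equation}\label{eq:D}
D_q=\Big\{\big(X,\ qX,\ A\,\omega(X)-\widehat\omega(qX)A\big)\ \Big|\ X\in T_xM\Big\}.
\end{equation}
The extrinsic rollings are the horizontal curves of the rank $n$ distribution on $Q\oplus P$ obtained by appending the component $B\,\omega^\bot(X)-\widehat\omega^\bot(qX)B$.
\end{theorem}

\begin{proof}
The third entry in~\eqref{eq:D} is tangent to $\SO(n)$ at $A$, because $\omega$ and $\widehat\omega$ are skew-symmetric. The triple is smooth in $q$, and linear and injective in $X$, so~\eqref{eq:D} is locally a subbundle of rank $n$. The velocity of a curve lies in it exactly when, at that instant, (I) holds and~\eqref{eq:leib} vanishes for all $Z$. This description does not involve frames, so $D$ is globally defined. By Lemma~\ref{lem:par} its horizontal curves are the rollings. In view of Theorem~\ref{th:ext}, the same argument applies to $Q\oplus P$.
\end{proof}

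In the examples we also record the flag $D^1=D$, $D^{i+1}=D^i+[D,D^i]$, which is determined in~\cite{GGMS}. It is not needed to find the orbits.

\section{A controllable system: $S^n$ on $\real^n$}\label{sec:sphere}

\subsection{The equation of rolling}
Write $\real^{n+1}=\real^n\oplus\real e$, with $e$ the last basis vector, and orient the unit sphere so that $x$ is the positive normal at $x$. We denote the point of contact in $\real^n$ by $y$. A configuration $q:T_xS^n\to T_y\real^n$ extends uniquely to $R\in\SO(n+1)$ with $Rx=e$, and $R$ determines $x$ and $q$. Hence
\[
Q=\real^n\times\SO(n+1),
\]
which we regard as a direct product of groups.

In codimension one $p$ is unique and parallel. By Theorem~\ref{th:ext} we may therefore apply Definition~\ref{def:ext} to $gz=Rz+y-e$. Condition (iii) says that the skew-symmetric matrix $\dot RR^{-1}$ has the form
\[
\Omega_v=ev^t-ve^t,\qquad v\in\real^n.
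\]
Condition (ii) then reads $0=\Omega_ve+\dot y=-v+\dot y$. Thus the rollings are the solutions of
\begin{equation}\label{eq:sphere}
\dot R=\Omega_{\dot y}R.
\end{equation}
In particular, the \emph{straight move} along $y+tv$, $0\leq t\leq1$, sends
\[
(y,R)\mapsto(y+v,\ \exp(\Omega_v)R).
\]
Here $\exp(\Omega_v)$ is the rotation through the angle $|v|$ in the plane of $v$ and $e$. Every rotation in a plane containing $e$ has this form.

\subsection{Controllability}

\begin{theorem}\label{th:sphere}
Let $n\geq2$. Any two configurations of $S^n$ on $\real^n$ are joined by at most $n+3$ straight moves, so the system is controllable. Moreover, $D$, $D^2$, $D^3$ have constant ranks $n$, $\frac{n(n+1)}2$, $\frac{n(n+3)}2$; that is, $D$ is bracket generating of step 3.
\end{theorem}

\begin{proof}
We first adjust $R$. Let $s_a$ be the reflection in the hyperplane $a^\bot$. Every element of $\SO(n+1)$ is a product of an even number of reflections, at most $n+1$ (reflect the basis vectors into place one at a time). Group them in pairs and write
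\[
s_as_b=(s_as_e)(s_es_b).
\]
Each factor on the right is a rotation in a plane containing $e$, so it is produced by one straight move. Hence at most $n+1$ moves bring $R$ to any prescribed value.

It remains to displace $y$ by a given vector $w$ without changing $R$. Choose an integer $N\geq|w|/4\pi$. Since $n\geq2$, there is $h\in\real^n$ orthogonal to $w$ such that both vectors $\frac w2\pm h$ have length $2\pi N$. The straight moves along these two vectors leave $R$ unchanged, and their total displacement is $w$. This proves controllability.

For the flag we use the Lie algebra, as in~\cite{Zimm}. By~\eqref{eq:sphere}, $D$ is right invariant, and at the identity it consists of the pairs $(v,\Omega_v)$. For $u,v\in\real^n$ and $K\in\so(n)$ we have
\[
[\Omega_u,\Omega_v]=vu^t-uv^t,\qquad [K,\Omega_v]=\Omega_{Kv}.
\]
So $D^2$ adds $0\times\so(n)$, and $D^3$ adds all pairs $(0,\Omega_v)$. Together with $D$ these span $\real^n\times\so(n+1)$.
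\end{proof}

The assumption $n\geq2$, implicit in~\cite{GGMS}, is necessary: for $n=1$, $D$ is a line field on a surface.

\section{A non-controllable system: $\SE(3)$ on $\se(3)$}\label{sec:se3}

\subsection{The metric}
Write elements of $\SE(3)$ as $(C,r)$, with $C\in\SO(3)$ and $r\in\real^3$. The left invariant metric of \cite[Section 7]{GGMS} is the one induced by the trace inner product on $4\times4$ matrices:
\[
|(\dot C,\dot r)|^2=\tr(\dot C^t\dot C)+|\dot r|^2.
\]
As an oriented Riemannian manifold, $\SE(3)$ is therefore the product $\SO(3)\times\real^3$. The space $\se(3)$ is the Euclidean space $\real^6$, and $\dim Q=27$. Let $Q'$ and $D'$ be the configuration space and the distribution for $\SO(3)$ rolling over $\real^3$. The next lemma is a case of the invariance of rolling under coverings, cf.~\cite{CK1}.

\begin{lemma}\label{lem:so3}
The 9-dimensional manifold $Q'$ is a single orbit, and the flag of $D'$ has ranks $3,6,9$.
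\end{lemma}

\begin{proof}
Let $\varphi:S^3\to\SO(3)$, $\varphi(a)w=aw\bar a$, be the double covering by the unit quaternions, with $S^3$ oriented by $\varphi$. At the identity $d\varphi(\xi)w=2\,\xi\times w$, so $|d\varphi(\xi)|^2=8|\xi|^2$. Both metrics are left invariant, so $\varphi$ multiplies all lengths by $\sqrt8$. In particular it preserves parallel fields. Hence
\[
(a,y,q)\mapsto\big(\varphi(a),\ \sqrt8\,y,\ \sqrt8\,q\circ(d_a\varphi)^{-1}\big)
\]
is a local diffeomorphism from the configuration space of $S^3$ on $\real^3$ onto $Q'$, and it sends rollings to rollings. Now apply Theorem~\ref{th:sphere} with $n=3$.
\end{proof}

\subsection{The orbits}
Let $q\in Q$ lie over $(C,r)\in\SE(3)$ and $y\in\real^6$, and let $L:\real^3\to\real^6$ be the restriction of $q$ to the directions of the flat factor. Then $L$ belongs to the 12-dimensional Stiefel manifold $\St$ of $6\times3$ matrices with $L^tL=1$. Define
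\[
F:Q\to\St\times\real^3,\qquad F(q)=(L,\ L^ty-r).
\]

\begin{theorem}\label{th:se3}
The map $F$ is a surjective submersion, and its fibers are exactly the orbits. Thus $Q$ is foliated by orbits, each a closed imbedded submanifold of dimension 12, and the system is not controllable. The ranks of $D$, $D^2$, $D^3$ are $6,9,12$, and $D^4=D^3$.
\end{theorem}

\begin{proof}
The constant fields tangent to the flat factor are parallel, so (II) makes $L$ constant along a rolling. Since $q$ is an isometry, (I) gives $L^t\dot y=L^tq(\dot C,\dot r)=\dot r$. Hence $F$ is constant on orbits.

An orientation preserving isometry $z\mapsto Hz+b$ of $\real^6$ acts on $Q$ by $(y,q)\mapsto(Hy+b,Hq)$ and preserves rollings. It changes the value $(L,c)$ of $F$ into $(HL,\ c+(HL)^tb)$. This action on $\St\times\real^3$ is transitive. Therefore $F$ is a surjective submersion, and it is enough to examine one fiber.

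Take $c=0$ and $Lw=(0,w)\in\real^3\times\real^3$. This fiber consists of the configurations
\[
q=q'\oplus1\quad\text{over }(C,r)\text{ and }y=(y',r),
\]
where $q'\in Q'$ lies over $(C,y')$ and $r\in\real^3$ is arbitrary. So it is $Q'\times\real^3$, of dimension 12. Parallel transport in a product acts on each factor separately. Hence a curve $(q'(t),r(t))$ is a rolling exactly when $q'(t)$ is one, with no condition on $r(t)$. By Lemma~\ref{lem:so3} the fiber is a single orbit.

Finally, $D$ is tangent to the fibers and equals $D'\oplus T\real^3$ on this one. Its flag therefore has ranks $3+3$, $6+3$, $9+3$, and stops at the tangent bundle of the fiber.
\end{proof}

\end{document}
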